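\documentclass[12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amssymb,amsthm,geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator*{\essinf}{ess\,inf}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\spt}{spt}
\newcommand{\R}{\mathbb{R}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\loc}{\mathrm{loc}}

\begin{document}

\title[The exact growth condition for equivalence]{The exact growth condition for the equivalence of viscosity and weak solutions to a $p$-parabolic equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when viscosity and weak solutions to
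\[
\partial_tu-\Delta_pu=f(Du)
\]
coincide, where $1<p<\infty$ and $f$ is an arbitrary continuous function. Among locally bounded functions, the viscosity supersolutions are the lower semicontinuous representatives $u_*$ of the weak supersolutions if and only if $f(\xi)\ge-C(1+|\xi|^p)$. This condition is sufficient also for continuous terms $f(x,t,u,Du)$. Whenever it fails, we construct a continuous weak solution that is not a viscosity supersolution.
\end{abstract}

\maketitle

\section{Introduction}

Equations of $p$-Laplace type need not have smooth solutions, and there are two standard ways to relax the notion of a solution. Weak solutions rest on the divergence structure and give access to energy estimates. Viscosity solutions rest on ellipticity and allow pointwise comparison with smooth functions. To use both sets of tools on one function, one has to know that the two notions agree. Siltakoski \cite{Sil21} proved this for bounded supersolutions to $\partial_tu-\Delta_pu=f(Du)$ under the assumption $|f(\xi)|\le C(1+|\xi|^\beta)$ with $\beta<p$. In this paper we find all continuous $f$ for which the equivalence is true.

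We consider the equation
\begin{equation}\label{eq}
\partial_tu-\Delta_pu=f(x,t,u,Du),
\end{equation}
where $1<p<\infty$, the space dimension $N\ge1$ is arbitrary and $f$ is merely continuous. Assume the one-sided natural growth condition
\begin{equation}\label{introG}
f(x,t,u,\xi)\ge-C(1+|\xi|^p),
\end{equation}
locally in $(x,t,u)$. We show that every locally bounded weak supersolution agrees almost everywhere with its lower semicontinuous regularization, and that these regularizations are precisely the locally bounded viscosity supersolutions (Theorem \ref{thm:equiv}). No upper bound for $f$ and no monotonicity in $u$ is needed.

For $f=f(\xi)$ we prove that \eqref{introG} is also necessary. If it fails, however slightly and along however sparse a sequence of gradients, then there is a continuous weak solution that is not a viscosity supersolution. It follows that continuous weak solutions and viscosity solutions coincide if and only if $|f(\xi)|\le C(1+|\xi|^p)$. The same condition characterizes the validity of the comparison principle for bounded weak sub- and supersolutions. These statements are collected in Theorem \ref{thm:main}.

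To show that weak supersolutions are viscosity supersolutions, we compare them with the test function, as in \cite{JLM01,Sil21}. The first-order term is absorbed by an exponential test function, a classical device for natural growth, see for example \cite{BMP88}.

For the converse we use the inf-convolution method of Julin and Juutinen \cite{JJ12} in the parabolic form of \cite{Sil21}. The gradients of the inf-convolutions converge in $L^r$ for $r<p$, which does not suffice to pass to the limit in a term of natural growth. We therefore pass to the limit in the inequality satisfied by $e^{-\lambda u}$, where Fatou's lemma applies, and then undo the change of variables. Lower semicontinuity is deduced from a De Giorgi type lemma, following Liao \cite{Lia21}.

The proof of necessity is the main new construction. If $f(\xi)$ is much larger than $|\xi|^p$, then the affine solution with gradient $\xi$ can be used to lift one function onto another almost instantly, at a cost of order $|\xi|^p/f(\xi)$. We turn this into exact solutions by an iteration in one case, and by an obstacle problem and Baire's theorem in the other. The use of iteration and of Baire's theorem is borrowed from convex integration \cite{DM99,DS09}.

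The equivalence of the two notions goes back to Ishii \cite{Ish95} for linear equations, and to Juutinen, Lindqvist and Manfredi \cite{JLM01} for the elliptic and parabolic $p$-Laplace equations. Medina and Ochoa \cite{MO19} treated $-\Delta_pu=f(x,u,Du)$ with $f$ non-increasing in $u$, of growth $p-1$ in the gradient and, for one implication, locally Lipschitz in the gradient. See \cite{FRZ24} for elliptic double phase equations and \cite{LPS26} for Trudinger's equation. Apart from \cite{Sil21}, the closest result known to us is that of Sen and Siltakoski \cite{SS25} on parabolic double phase equations. For the $p$-Laplacian it allows $f=f(x,t,Du)$, again with $\beta<p$. Lower semicontinuity of weak supersolutions is due to Kuusi \cite{Kuu09} and Liao \cite{Lia21} when $f=0$. In \cite{Sil21} it is proved for $p\ge2$, $f(0)=0$ and growth $p-1$, without assuming boundedness.

Comparison principles under natural growth usually involve structural assumptions on $f$, see \cite{BBGK99} and the references there. The one in \cite{Sil21} needs only continuity of $f$, but it requires $\beta<p$ and a subsolution with bounded gradient. For viscosity solutions of singular parabolic equations see \cite{OS97}. On the negative side, for $p=2$ and the pure power $|Du|^\beta$ with $\beta>2$, there is a radial H\"older continuous weak solution with an isolated singularity that is not a viscosity solution, see Dall'Aglio and Porretta \cite{DP15}. That example relies on the form of the nonlinearity and does not exist in one space dimension.

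Section 2 fixes the definitions and records a chain rule. The two implications are proved in Sections 3 and 4, and lower semicontinuity in Section 5. Section 6 shows that the growth condition is necessary.

\section{Preliminaries}

We write $z=(x,t)\in\R^N\times\R$, and $D$ is the gradient in $x$. The sets $\Xi,U\subset\R^{N+1}$ and $\Omega\subset\R^N$ are bounded and open. We put $\Omega_{t_1,t_2}:=\Omega\times(t_1,t_2)$ and $\Omega_T:=\Omega_{0,T}$. The parabolic boundary $\partial_p\Omega_{t_1,t_2}$ is the union of $\overline\Omega\times\{t_1\}$ and $\partial\Omega\times[t_1,t_2]$. Moreover, $Q_r(z_0):=B_r(x_0)\times(t_0-r^p,t_0+r^p)$. We abbreviate
\[
A(\xi):=|\xi|^{p-2}\xi,\qquad V(\xi,\eta):=(A(\xi)-A(\eta))\cdot(\xi-\eta),
\]
so that $\Delta_pu=\dv A(Du)$ and $V(\xi,\eta)>0$ for $\xi\ne\eta$. Let
\[
\W(\Xi):=\{u\in L^\infty_\loc(\Xi):Du\in L^p_\loc(\Xi)\}.
\]
Differential inequalities for functions in $\W(\Xi)$ are meant in the sense of distributions. Recall that a non-negative distribution is a Radon measure. The \emph{lower semicontinuous regularization} of a locally bounded measurable function is
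\[
u_*(z):=\lim_{r\to0}\essinf_{Q_r(z)}u,
\]
and $u^*:=-(-u)_*$. The function $u_*$ is lower semicontinuous and $u_*\le u$ a.e.

\subsection*{Growth condition}
The function $f:\Xi\times\R\times\R^N\to\R$ is always continuous. We say that it satisfies \eqref{G} if for every compact $K\subset\Xi\times\R$ there is $C_K$ such that
\begin{equation}\label{G}
f(z,r,\xi)\ge-C_K(1+|\xi|^p)\quad\text{for all }(z,r)\in K,\ \xi\in\R^N.\tag{G}
\end{equation}

\begin{defn}[Weak solution]
A function $u\in\W(\Xi)$ is a \emph{weak supersolution} to \eqref{eq} if $f(z,u,Du)\in L^1_\loc(\Xi)$ and
\[
\int_\Xi-u\partial_t\varphi+A(Du)\cdot D\varphi-f(z,u,Du)\varphi\,dz\ge0
\]
for all non-negative $\varphi\in C_0^\infty(\Xi)$.
\end{defn}

\begin{defn}[Viscosity solution]
A locally bounded, lower semicontinuous function $u:\Xi\to\R$ is a \emph{viscosity supersolution} to \eqref{eq} if the following holds. Let $z_0\in\Xi$ and suppose that, in a neighborhood of $z_0$, the function $\phi$ is $C^2$ and satisfies $\phi(z_0)=u(z_0)$, $\phi(z)<u(z)$ for $z\ne z_0$, and $D\phi(z)\neq0$ for $x\ne x_0$. Then
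\[
\limsup_{z\to z_0,\ x\ne x_0}\big(\partial_t\phi-\Delta_p\phi-f(z,\phi,D\phi)\big)\ge0.
\]
\end{defn}

In both senses, $u$ is a \emph{subsolution} if $-u$ is a supersolution for the right-hand side $-f(z,-r,-\xi)$, and a \emph{solution} if it is both a sub- and a supersolution. Local boundedness is thus part of our definitions. If $D\phi(z_0)\ne0$, the limit superior is the value at $z_0$. In that case the touching need not be strict, since we may subtract $|z-z_0|^4$ from $\phi$.

The following chain rule takes care of the missing time derivative throughout the paper.

\begin{lem}\label{lem:chain}
Let $v\in\W(U)$ take its values in a compact interval $I$. Let $G\in L^{p/(p-1)}_\loc(U;\R^N)$ and $g\in L^1_\loc(U)$, and assume that $\mu:=\partial_tv-\dv G-g$ is a signed Radon measure. Let $\Phi\in C^1(I)$ have a piecewise $C^1$ derivative and set
\[
\mu^\Phi:=\partial_t\Phi(v)-\dv(\Phi'(v)G)+\Phi''(v)G\cdot Dv-\Phi'(v)g.
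\]
Then $|\mu^\Phi|\le(\max_I|\Phi'|)|\mu|$. If $\pm\mu\ge0$, then $\pm\mu^\Phi\ge(\min_I\Phi')|\mu|$.
\end{lem}

\begin{proof}
Denote mollification in space and time by a superscript $\sigma$, and let $0\le\varphi\in C_0^\infty(U)$. We multiply $\partial_tv^\sigma-\dv G^\sigma-g^\sigma=\mu^\sigma$ by $\Phi'(v^\sigma)\varphi$ and obtain
\[
\int-\Phi(v^\sigma)\partial_t\varphi+G^\sigma\cdot D(\Phi'(v^\sigma)\varphi)-g^\sigma\Phi'(v^\sigma)\varphi\,dz=\int\Phi'(v^\sigma)\varphi\,\mu^\sigma\,dz.
\]
As $\sigma\to0$, we have $v^\sigma\to v$ boundedly a.e. Also $\Phi''(v^\sigma)Dv^\sigma\to\Phi''(v)Dv$ in $L^p_\loc$, because $Dv=0$ a.e.\ on the set where $v$ equals one of the finitely many jump points of $\Phi''$. Hence the left-hand side tends to $\mu^\Phi(\varphi)$. Both claims follow by estimating $\Phi'(v^\sigma)$ on the right-hand side.
\end{proof}

We will use twice the function
\begin{equation}\label{Phi}
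\Phi_\lambda(r):=\int_0^{r_+}(e^{\lambda s}-1)\,ds,\qquad\lambda\ge1.
\end{equation}

\section{Weak solutions are viscosity solutions}

We compare a weak supersolution with a smooth strict subsolution. The first lemma bounds the difference of their first-order terms by the quantity $V$, up to a small error. The second shows that such a bound is enough for comparison.

\begin{lem}\label{lem:pointwise}
Assume \eqref{G}. Let $K\subset\Xi\times\R$ be compact and let $L,\delta>0$. Then there are $l_0>0$ and $\lambda\ge1$ such that
\[
f(z,r,\eta)-f(z,s,\xi)\le\delta+\lambda V(\xi,\eta)
\]
whenever $(z,r),(z,s)\in K$, $|r-s|\le l_0$, $|\eta|\le L$ and $\xi\in\R^N$.
\end{lem}

\begin{proof}
By uniform continuity there is $l_0\in(0,1)$ such that the left-hand side is at most $\delta$ if also $|\xi-\eta|\le l_0$. On the set where $|\xi-\eta|\ge l_0$ and $|\eta|\le L$, the function $V(\xi,\eta)/(1+|\xi|^p)$ is continuous and positive, and it tends to $1$ uniformly as $|\xi|\to\infty$. So it has a positive lower bound there. By \eqref{G} the left-hand side is at most $C(1+|\xi|^p)$, and the claim follows.
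\end{proof}

\begin{lem}\label{lem:comparison}
Let $u_1,u_2\in\W(\Omega_{t_1,t_2})$ be bounded and set $w:=u_1-u_2$. Suppose that
\[
\partial_tw-\dv(A(Du_1)-A(Du_2))\le g,
\]
where $g\in L^1_\loc$ and, for some $\lambda\ge1$, we have $g\le\lambda V(Du_1,Du_2)$ a.e.\ in $\{w>0\}$. If $w\le0$ a.e.\ in a neighborhood of $\partial_p\Omega_{t_1,t_2}$, then $w\le0$ a.e.\ in $\Omega_{t_1,t_2}$.
\end{lem}

\begin{proof}
Put $G:=A(Du_1)-A(Du_2)$. Lemma \ref{lem:chain} gives
\[
\partial_t\Phi_\lambda(w)-\dv(\Phi_\lambda'(w)G)\le\chi_{\{w>0\}}\big((e^{\lambda w}-1)g-\lambda e^{\lambda w}V(Du_1,Du_2)\big)\le0.
\]
Both $\Phi_\lambda(w)$ and $\Phi_\lambda'(w)$ vanish near the parabolic boundary. We may therefore test with any smooth non-increasing function $\eta=\eta(t)$ that vanishes near $t_2$. This gives $\int\Phi_\lambda(w)|\eta'|\,dz\le0$, and so $\Phi_\lambda(w)=0$ a.e.
\end{proof}

\begin{thm}\label{thm:wv}
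Assume \eqref{G}. If $u$ is a weak supersolution to \eqref{eq} in $\Xi$, then $u_*$ is a viscosity supersolution to \eqref{eq} in $\Xi$.
\end{thm}

\begin{proof}
Suppose that the definition fails for $u_*$ at $z_0$ with a test function $\phi$. Then there are $\delta>0$ and $Q=Q_r(z_0)\Subset\Xi$ such that $\phi<u_*$ in $\overline Q\setminus\{z_0\}$ and
\begin{equation}\label{strict}
\partial_t\phi-\Delta_p\phi\le f(z,\phi,D\phi)-\delta
\end{equation}
in $Q\setminus\{x=x_0\}$. This inequality holds weakly in all of $Q$. Indeed, multiply it by a test function $\varphi\ge0$ and integrate by parts over $Q\cap\{|x-x_0|>\rho\}$. The boundary term tends to zero with $\rho$, also when $N=1$, since $\varphi A(D\phi)$ is continuous and the normal of a sphere has mean zero.

Let $M$ bound $|u|$ and $|\phi|$ in $Q$. Take $l_0$ and $\lambda$ from Lemma \ref{lem:pointwise} with $K=\overline Q\times[-M,M]$ and $L=\max_{\overline Q}|D\phi|$. Fix $l\in(0,l_0]$ with $l<\min_{\partial Q}(u_*-\phi)$ and set $w:=\phi+l-u$. Then $w\le0$ a.e.\ near $\partial Q$. Almost everywhere in $\{w>0\}$ we have $0\le u-\phi<l_0$, and hence
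\[
g:=f(z,\phi,D\phi)-\delta-f(z,u,Du)\le\lambda V(D\phi,Du).
\]
By \eqref{strict} and Lemma \ref{lem:comparison}, $u\ge\phi+l$ a.e.\ in $Q$. Thus $u_*(z_0)\ge\phi(z_0)+l$, a contradiction.
\end{proof}

\section{Viscosity solutions are weak solutions}

Let $f$ be continuous on $\overline U\times\R\times\R^N$. Let $u$ be lower semicontinuous on $\overline U$ with $|u|\le M$, and a viscosity supersolution in $U$. Fix $q>\max(2,p/(p-1))$ and define the \emph{inf-convolution}
\[
u_\varepsilon(x,t):=\min_{(y,s)\in\overline U}\Big\{u(y,s)+\frac{|x-y|^q}{q\varepsilon^{q-1}}+\frac{|t-s|^2}{2\varepsilon}\Big\}.
\]
We use the following standard properties, see \cite{JJ12,Sil21}. On $\overline U$ we have $-M\le u_\varepsilon\le u$, and $u_\varepsilon$ increases pointwise to $u$ as $\varepsilon\downarrow0$. Every minimizer $z_\varepsilon=(x_\varepsilon,t_\varepsilon)$ for $z\in\overline U$ satisfies $|z_\varepsilon-z|\le r(\varepsilon)$, where $r(\varepsilon)\to0$. The function $u_\varepsilon$ is Lipschitz and semiconcave on bounded sets, and hence twice differentiable a.e. At a point of twice differentiability
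\begin{equation}\label{infformulas}
\partial_tu_\varepsilon=\frac{t-t_\varepsilon}{\varepsilon},\quad Du_\varepsilon=\frac{|x-x_\varepsilon|^{q-2}(x-x_\varepsilon)}{\varepsilon^{q-1}},\quad D^2u_\varepsilon\le\frac{q-1}{\varepsilon}|Du_\varepsilon|^{\frac{q-2}{q-1}}I,
\end{equation}
because the expression in braces with $(y,s)=z_\varepsilon$ touches $u_\varepsilon$ from above. In particular $z_\varepsilon$ is a measurable function of $z$, and
\[
g_\varepsilon(z):=f(z_\varepsilon,u(z_\varepsilon),Du_\varepsilon(z))
\]
is bounded and measurable. Since $u(z_\varepsilon)\le u_\varepsilon(z)\le u(z)$ and $u$ is lower semicontinuous, we also have
\begin{equation}\label{valueconv}
u(z_\varepsilon)\to u(z)\quad\text{as }\varepsilon\to0.
\end{equation}
This is why no monotonicity of $f$ in $u$ is needed. Let $U_\varepsilon$ be the set of points of $U$ whose distance to $\partial U$ exceeds $r(\varepsilon)$. The next proof follows \cite{JJ12,Sil21}.

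\begin{lem}\label{lem:inf}
We have $\partial_tu_\varepsilon-\Delta_pu_\varepsilon\ge g_\varepsilon$ weakly in $U_\varepsilon$.
\end{lem}

\begin{proof}
\textbf{(Step 1)} Let $u_\varepsilon$ be twice differentiable at $z\in U_\varepsilon$. We claim that, at $z$,
\begin{equation}\label{ptw}
\partial_tu_\varepsilon-\Delta_pu_\varepsilon\ge g_\varepsilon\ \text{ if }Du_\varepsilon\ne0,\qquad\partial_tu_\varepsilon\ge g_\varepsilon\ \text{ if }Du_\varepsilon=0.
\end{equation}
For small $h\in\R^{N+1}$ the definition of $u_\varepsilon$ gives $u(z_\varepsilon+h)-u(z_\varepsilon)\ge u_\varepsilon(z+h)-u_\varepsilon(z)$. If $Du_\varepsilon(z)\ne0$, we therefore get a test function for $u$ at $z_\varepsilon$ by translating the second order Taylor polynomial of $u_\varepsilon$ and subtracting $\kappa|h|^2$. Letting $\kappa\to0$ gives the first inequality. If $Du_\varepsilon(z)=0$, then $x_\varepsilon=x$ and
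\[
\phi(y,s):=u_\varepsilon(z)-\frac{|y-x|^q}{q\varepsilon^{q-1}}-\frac{|s-t|^2}{2\varepsilon}-|y-x|^q-|s-t_\varepsilon|^2
\]
is a test function for $u$ at $z_\varepsilon$. Since $(q-1)(p-1)>1$, we have $\Delta_p\phi\to0$ as $y\to x$. As $\partial_s\phi(z_\varepsilon)=\partial_tu_\varepsilon(z)$, the second inequality follows.

\textbf{(Step 2)} For $\delta\in(0,1)$ let $A_\delta(\xi):=(\delta+|\xi|^2)^{(p-2)/2}\xi$. Its Jacobian $A_\delta'$ is positive definite with trace at most $C(\delta+|\xi|^2)^{(p-2)/2}$. Set $T_\delta:=\tr(A_\delta'(Du_\varepsilon)D^2u_\varepsilon)$. The mollifications of $u_\varepsilon$ are uniformly Lipschitz and uniformly semiconcave. Their first and second derivatives converge a.e.\ to those of $u_\varepsilon$, see the proof of Alexandrov's theorem in \cite{EG15}. Integrating by parts for the mollifications and using Fatou's lemma, we get for $0\le\varphi\in C_0^\infty(U_\varepsilon)$
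\[
\int-u_\varepsilon\partial_t\varphi+A_\delta(Du_\varepsilon)\cdot D\varphi\,dz\ge\int(\partial_tu_\varepsilon-T_\delta)\varphi\,dz.
\]
By \eqref{infformulas},
\[
T_\delta\le C_\varepsilon(\delta+|Du_\varepsilon|^2)^{\frac{p-2}2}|Du_\varepsilon|^{\frac{q-2}{q-1}}.
\]
Since $p-2+\frac{q-2}{q-1}>0$, this is bounded independently of $\delta$. Moreover, $T_\delta\le0$ where $Du_\varepsilon=0$, and $T_\delta\to\Delta_pu_\varepsilon$ a.e.\ elsewhere. We let $\delta\to0$ and conclude by Fatou's lemma and \eqref{ptw}.
\end{proof}

Under \eqref{G}, both the weak supersolutions and the inf-convolutions locally satisfy
\begin{equation}\label{model}
u\in\W(U),\qquad|u|\le M,\qquad\partial_tu-\Delta_pu\ge-\lambda(1+|Du|^p)
\end{equation}
for some $\lambda\ge1$, which does not depend on $\varepsilon$. The next three lemmas concern this class.

\begin{lem}[Caccioppoli's inequality]\label{lem:cacc}
Assume \eqref{model}. Let $|k|\le M+1$ and $w:=(k-u)_+$. Then for all $\zeta\in C_0^\infty(U)$ with $0\le\zeta\le1$
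\[
\esssup_t\int w^2\zeta^p\,dx+\int|Dw|^p\zeta^p\,dz\le C(p,\lambda,M)\int_{\{u<k\}}\zeta^p+|D\zeta|^p+|\partial_t\zeta|\,dz.
\]
\end{lem}

\begin{proof}
The function $v:=k-u$ satisfies $\partial_tv-\Delta_pv\le\lambda(1+|Dv|^p)$. By Lemma \ref{lem:chain},
\begin{align*}
\partial_t\Phi_\lambda(v)-\dv(\Phi_\lambda'(v)A(Dv))&\le\chi_{\{v>0\}}\big(\lambda(e^{\lambda v}-1)(1+|Dv|^p)-\lambda e^{\lambda v}|Dv|^p\big)\\
&\le C\chi_{\{v>0\}}-|Dw|^p.
\end{align*}
We test with $\zeta^p\eta(t)$, where $\eta$ approximates $\chi_{\{t<\tau\}}$. The term containing $|Dw|^{p-1}\zeta^{p-1}|D\zeta|$ is absorbed by Young's inequality. Since $\Phi_\lambda(v)\ge w^2/2$, and $\Phi_\lambda(v)$ and $\Phi_\lambda'(v)$ are bounded by $C\chi_{\{v>0\}}$, the claim follows.
\end{proof}

The truncation argument in the following lemma goes back to \cite{BM92}, see also \cite{LM07,Sil21}.

\begin{lem}\label{lem:compact}
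Let $u_j$ satisfy \eqref{model} with fixed $M$ and $\lambda$, and let $u_j\to u$ a.e. Then $u\in\W(U)$, the sequence $Du_j$ is bounded in $L^p_\loc(U)$, and $Du_j\to Du$ locally in measure.
\end{lem}

\begin{proof}
Lemma \ref{lem:cacc} with $k=M+1$ bounds $Du_j$ in $L^p_\loc$, so $u\in\W(U)$. The distributions $\partial_tu_j-\Delta_pu_j+\lambda(1+|Du_j|^p)$ are non-negative and are bounded on each test function. Hence the measures $\partial_tu_j-\Delta_pu_j$ have locally uniformly bounded total variation.

We apply Lemma \ref{lem:chain} with $v=u_j-u_k$, $G=A(Du_j)-A(Du_k)$, $g=0$, $\Phi(0)=0$ and $\Phi'(r)=\max(-\delta,\min(r,\delta))$. Since $|\Phi'|\le\delta$ and $|\Phi(v)|\le2M\delta$, testing with a cut-off function gives
\[
\int_{K\cap\{|u_j-u_k|<\delta\}}V(Du_j,Du_k)\,dz\le C_K\delta
\]
for every compact $K\subset U$. If $|\xi|,|\eta|\le L$ and $|\xi-\eta|\ge\kappa>0$, then $V(\xi,\eta)\ge c(L,\kappa)>0$. Therefore
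\[
|K\cap\{|Du_j-Du_k|\ge\kappa\}|\le\frac{C_K}{L^p}+\frac{C_K\delta}{c(L,\kappa)}+|K\cap\{|u_j-u_k|\ge\delta\}|.
\]
Choosing $L$ large, then $\delta$ small, and then $j,k$ large, we see that $Du_j$ is locally Cauchy in measure. By the $L^p$ bound it converges in $L^1_\loc$, and the limit is $Du$.
\end{proof}

We can now pass to the limit in terms of natural growth. The estimate \eqref{usc} will be needed in Section 6.

\begin{lem}\label{lem:limit}
Let $u_j$ and $u$ be as in Lemma \ref{lem:compact}. Suppose that $g_j\in L^1_\loc(U)$ satisfy
\[
g_j\ge-\lambda(1+|Du_j|^p),\qquad\mu_j:=\partial_tu_j-\Delta_pu_j-g_j\ge0,
\]
and that $g_j\to g$ locally in measure. Then $g\in L^1_\loc(U)$ and $\mu:=\partial_tu-\Delta_pu-g\ge0$. Moreover,
\begin{equation}\label{usc}
\limsup_{j\to\infty}\mu_j(\varphi)\le e^{2\lambda M}\mu(\varphi)\quad\text{for all }0\le\varphi\in C_0^\infty(U).
\end{equation}
\end{lem}

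\begin{proof}
Lemma \ref{lem:chain} with $\Phi(r):=-e^{-\lambda r}/\lambda$ gives
\[
e^{-\lambda M}\mu_j(\varphi)+\int e^{-\lambda u_j}(\lambda|Du_j|^p+g_j)\varphi\,dz\le\int-\Phi(u_j)\partial_t\varphi+e^{-\lambda u_j}A(Du_j)\cdot D\varphi\,dz.
\]
The right-hand side converges, because $A(Du_j)\to A(Du)$ in $L^1_\loc$ by Lemma \ref{lem:compact} and Vitali's theorem. On the left we have $\lambda|Du_j|^p+g_j\ge-\lambda$, so Fatou's lemma applies. It shows that $g\in L^1_\loc$ and that
\[
\nu:=\partial_t\Phi(u)-\dv(e^{-\lambda u}A(Du))-e^{-\lambda u}(\lambda|Du|^p+g)
\]
satisfies $\nu(\varphi)\ge e^{-\lambda M}\limsup_j\mu_j(\varphi)\ge0$.

Now we apply Lemma \ref{lem:chain} to $\nu$, with $v=\Phi(u)$ and the function $\Psi=\Phi^{-1}$. We have $\Psi'(v)=e^{\lambda u}$, $\Psi''(v)=\lambda e^{2\lambda u}$ and $Dv=e^{-\lambda u}Du$. Thus
\[
\nu^\Psi=\partial_tu-\Delta_pu+\lambda|Du|^p-(\lambda|Du|^p+g)=\mu,
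\]
and so $\mu\ge e^{-\lambda M}\nu$.
\end{proof}

\begin{thm}\label{thm:vw}
Assume \eqref{G}. Then every viscosity supersolution to \eqref{eq} in $\Xi$ is a weak supersolution to \eqref{eq} in $\Xi$.
\end{thm}

\begin{proof}
Let $U'\Subset U\Subset\Xi$ and form the inf-convolutions $u_\varepsilon$ in $U$ along a sequence $\varepsilon\to0$. By \eqref{G} we have $g_\varepsilon\ge-\lambda(1+|Du_\varepsilon|^p)$ with $\lambda$ independent of $\varepsilon$. By Lemma \ref{lem:inf}, the functions $u_\varepsilon$ satisfy \eqref{model} in $U'$ for small $\varepsilon$. Lemma \ref{lem:compact} gives $u\in\W(U')$ and, along a subsequence, $Du_\varepsilon\to Du$ a.e. Together with \eqref{valueconv}, this implies that $g_\varepsilon\to f(z,u,Du)$ a.e. The claim in $U'$ now follows from Lemma \ref{lem:limit}, and $U'$ was arbitrary.
\end{proof}

The same tools give a comparison principle in which neither gradient has to be bounded.

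\begin{thm}\label{thm:cp}
Let $f\in C(\R^N)$ satisfy $|f(\xi)|\le C(1+|\xi|^p)$. Let $u$ be a bounded weak subsolution and $v$ a bounded weak supersolution to $\partial_tu-\Delta_pu=f(Du)$ in $\Omega_T$. If
\[
\limsup_{z\to z_0}u(z)\le\liminf_{z\to z_0}v(z)\quad\text{for all }z_0\in\partial_p\Omega_T,
\]
then $u\le v$ a.e.\ in $\Omega_T$.
\end{thm}

\begin{proof}
Define $u^*$ and $v_*$ on $\overline{\Omega_T}$ by taking the essential limits within $\Omega_T$. Then $u^*\le v_*$ on $\partial_p\Omega_T$. Let $v_\varepsilon$ be the inf-convolution of $v_*$. By Theorem \ref{thm:wv} and Lemma \ref{lem:inf}, it is a Lipschitz continuous weak supersolution in $(\Omega_T)_\varepsilon$.

Fix $l,\delta>0$. The functions $u^*-v_\varepsilon$ are upper semicontinuous and decrease to $u^*-v_*$. By compactness there is a neighborhood of $\partial_p\Omega_T$ in which $u^*-v_\varepsilon<l$ for all small $\varepsilon$. Take any cylinder $\Omega'_{t_1,t_2}\Subset\Omega_T$ whose parabolic boundary lies in this neighborhood, and then fix a small $\varepsilon$. Lemma \ref{lem:pointwise} applied to $-f$ gives
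\[
f(Du)-f(Dv_\varepsilon)-\delta\le\lambda V(Du,Dv_\varepsilon).
\]
Lemma \ref{lem:comparison} with $u_1=u$ and $u_2=v_\varepsilon+l+\delta t$ now shows that $u\le v+l+\delta T$ a.e.\ in $\Omega'_{t_1,t_2}$. We exhaust $\Omega_T$ by such cylinders and let $l,\delta\to0$.
\end{proof}

\section{Lower semicontinuity of supersolutions}

It remains to show that $u_*$ is a representative of $u$. As observed in \cite{Lia21}, this follows from a De Giorgi type lemma. The constant in the lemma may depend on the oscillation, so no intrinsic scaling is required and all $p>1$ are treated at once.

\begin{lem}\label{lem:dg}
Assume \eqref{model} in $Q_r(z_0)$, where $r\le1$. Let $|k|\le M$ and $\delta\in(0,1)$. There is $\nu=\nu(N,p,\lambda,M,\delta)>0$ such that
\[
|\{u<k\}\cap Q_r(z_0)|\le\nu|Q_r(z_0)|\quad\text{implies}\quad u\ge k-\delta\ \text{ a.e.\ in }Q_{r/2}(z_0).
\]
\end{lem}

\begin{proof}
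Since $r\le1$, the function $u(x_0+rx,t_0+r^pt)$ also satisfies \eqref{model}. So we may take $r=1$ and $z_0=0$. Put
\[
r_n:=\tfrac12+2^{-n-1},\qquad k_n:=k-\delta+2^{-n}\delta,\qquad Y_n:=|\{u<k_n\}\cap Q_{r_n}|.
\]
Choose $\zeta_n\in C_0^\infty(Q_{r_n})$ with $0\le\zeta_n\le1$, $\zeta_n=1$ in $Q_{r_{n+1}}$ and $|D\zeta_n|+|\partial_t\zeta_n|\le C2^n$. Set $h:=(k_n-u)_+\zeta_n^p$. The parabolic Sobolev inequality \cite[Chapter I, Proposition 3.1]{DiB93} and Lemma \ref{lem:cacc} give
\[
\int h^{\frac{p(N+2)}N}\,dz\le C\int|Dh|^p\,dz\,\Big(\esssup_t\int h^2\,dx\Big)^{\frac pN}\le C(2^{pn}Y_n)^{1+\frac pN}.
\]
Since $h\ge2^{-n-1}\delta$ on $\{u<k_{n+1}\}\cap Q_{r_{n+1}}$, we obtain $Y_{n+1}\le Cb^nY_n^{1+p/N}$ with $b=b(N,p)>1$. If $Y_0\le C^{-N/p}b^{-N^2/p^2}$, then induction gives $Y_n\le b^{-nN/p}Y_0\to0$.
\end{proof}

\begin{thm}\label{thm:equiv}
Let $1<p<\infty$ and assume \eqref{G}.
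\begin{enumerate}
\item[(a)] If $u$ is a weak supersolution to \eqref{eq}, then $u=u_*$ almost everywhere and $u_*$ is a viscosity supersolution.
\item[(b)] If $u$ is a viscosity supersolution to \eqref{eq}, then $u=u_*$ everywhere and $u$ is a weak supersolution.
\end{enumerate}
\end{thm}

\begin{proof}
In view of Theorems \ref{thm:wv} and \ref{thm:vw}, only the identities $u=u_*$ remain. We work in a set $U\Subset\Xi$, choose $M$ so that $|u|\le M-1$ there, and let $\delta\in(0,1)$.

(a) The cylinders $Q_r(z)$ are the balls of a doubling metric, so almost every point $z_0$ is a Lebesgue point of $u$ with respect to them. At such a point the density of $\{u<u(z_0)-\delta\}$ in $Q_r(z_0)$ tends to zero with $r$. Lemma \ref{lem:dg} gives $u_*(z_0)\ge u(z_0)-2\delta$. Hence $u_*\ge u$ a.e., and the opposite inequality always holds.

(b) Lower semicontinuity gives $u\le u_*$. Fix $z_0$, set $k:=u_*(z_0)-\delta$, and take $r$ so small that $u>k$ a.e.\ in $Q_r(z_0)\Subset U$. The inf-convolutions increase to $u$, so $|\{u_\varepsilon<k\}\cap Q_r(z_0)|\to0$. For small $\varepsilon$, Lemma \ref{lem:dg} and the continuity of $u_\varepsilon$ give
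\[
u(z_0)\ge u_\varepsilon(z_0)\ge u_*(z_0)-2\delta.\qedhere
\]
\end{proof}

\begin{rem}
Lower semicontinuity alone does not single out the right representative. For $f=0$, the function $-\chi_{\{z_0\}}$ is a lower semicontinuous weak supersolution, but by (b) it is not a viscosity supersolution. We also note that Theorem \ref{thm:equiv}, applied to time-independent functions, gives the same equivalence for the elliptic equation $-\Delta_pu=f(x,u,Du)$.
\end{rem}

\section{Necessity of the growth condition}

In this section $f\in C(\R^N)$ and
\[
Pw:=\partial_tw-\Delta_pw-f(Dw).
\]
It is convenient to reverse the signs. We assume that $f(\xi)/|\xi|^p$ is unbounded from above at infinity, and look for a continuous weak solution that is not a viscosity subsolution. We obtain it by showing that an affine strict supersolution is a uniform limit of weak solutions.

Fix $R\ge1$ and $Q:=B_R\times(-R,R)$. In the first two lemmas, $H=\{\xi:\xi\cdot e>a\}$ is a half-space with $|e|=1$ and $a\ge1$ such that
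\begin{equation}\label{up}
\sup_{\xi\in H}\frac{f(\xi)}{|\xi|^p}=\infty.
\end{equation}
We call a function on a closed cylinder \emph{admissible} if it is smooth and its gradient lies in $H$ everywhere. The gradient of an admissible function $w$ does not vanish, so $Pw$ is continuous. The first lemma says that an upward jump in time can be smoothed out at almost no cost.

\begin{lem}\label{lem:glue}
Assume \eqref{up}. Let $v_-<v_+$ be admissible on $\overline B_R\times[-\tau,\tau]$ and let $0<\epsilon<\tau$. Then there are $\rho\in(0,\epsilon)$ and an admissible $w$ such that $v_-\le w\le v_+$, $w=v_\pm$ for $\pm t\ge\rho$, and on $S:=B_R\times(-\rho,\rho)$
\[
\int_S|Pw|+|Dw|^p\,dz\le\epsilon,\qquad\int_S|f(Dw)|\,dz\le\int_{B_R}(v_+-v_-)(x,0)\,dx+\epsilon.
\]
\end{lem}

\begin{proof}
\textbf{(Step 1)} Take $\xi\in H$ and write $s:=|\xi|$ and $F:=f(\xi)$. By \eqref{up} we may assume that both $s$ and $F/s^p$ are as large as we wish. The function
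\[
\ell(x,t):=\xi\cdot x+Ft
\]
satisfies $P\ell=0$. Let $0<\sigma<1$ be such that $2\sigma<\min(v_+-v_-)$. Let $m$ be a smooth convex function with $m(y)=y_+$ for $|y|\ge\sigma$. We define
\[
w:=v_-+m(\ell-v_-)-m(\ell-v_+),\qquad\rho:=2Rs/F.
\]
Since $0\le m'\le1$, we have $v_-\le w\le v_+$. If $\pm t\ge\rho$, then $\pm\ell\ge s$, and so $w=v_\pm$ when $s$ is large. Below, $C$ is independent of $\xi$ and $\sigma$, while $C_\xi$ is independent of $\sigma$. Note that $\rho\le Cs^p/F$. We split $S$ into the sets
\[
E:=\{v_-+\sigma\le\ell\le v_+-\sigma\},\qquad\Lambda_\pm:=\{|\ell-v_\pm|<\sigma\}
\]
and the remainder.

In the remainder $w$ equals $v_-$ or $v_+$, so its contribution to both integrals is at most $C\rho$. In $E$ we have $w=\ell$, and thus $Pw=0$, $|Dw|=s$ and $f(Dw)=F$. There $\ell$ lies between $v_-(x,0)-C\rho$ and $v_+(x,0)+C\rho$. Since $\partial_t\ell=F$, this gives
\[
\int_E|f(Dw)|\,dz=F|E|\le\int_{B_R}(v_+-v_-)(x,0)\,dx+C\rho,\qquad\int_E|Dw|^p\,dz\le C\frac{s^p}F.
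\]

\textbf{(Step 2)} For large $F$ we have $\partial_t(\ell-v_\pm)\ge F/2$, so $|\Lambda_\pm|\le C\sigma$. In $\Lambda_-$ we have $w=v_-+m(\ell-v_-)$, and we put $\theta:=m'(\ell-v_-)$. In $\Lambda_+$ we have $w=\ell-m(\ell-v_+)$, and we put $\theta:=1-m'(\ell-v_+)$. In both cases $\theta\in[0,1]$ is monotone in $t$, and $|\partial_t\theta|\ge m''(\ell-v_\pm)F/2$. Differentiating, we find
\[
Dw=\theta\xi+(1-\theta)Dv_\pm,\qquad|D^2w|\le C+Cs^2m''(\ell-v_\pm)\le C+C\frac{s^2}F|\partial_t\theta|.
\]
Since $H$ is convex, $w$ is admissible. In particular $1\le|Dw|\le s$ in $\Lambda_\pm$, and therefore also $\theta s\le|Dw|+C\le C|Dw|$. With $\gamma:=(2-p)_+<1$ it follows that
\[
|\Delta_pw|\le C|Dw|^{p-2}|D^2w|\le C_\xi+C\frac{s^p}F\theta^{-\gamma}|\partial_t\theta|,
\]
where the last term is absent at points with $\theta=0$. We integrate first in $t$ and use $\int_0^1\theta^{-\gamma}\,d\theta<\infty$. Since $|\partial_tw|$, $|Dw|^p$ and $|f(Dw)|$ are bounded by $C_\xi$, we arrive at
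\[
\int_{\Lambda_\pm}|Pw|+|Dw|^p+|f(Dw)|\,dz\le C\frac{s^p}F+C_\xi\sigma.
\]
The lemma follows by choosing first $\xi$ so that $s^p/F$ is small, and then $\sigma$ small.
\end{proof}

Next we lower $Pw$ by a prescribed positive function while barely changing $w$. We let $w$ fall behind slowly and restore it by a jump at regular intervals. The norms below are taken over $Q$.

\begin{lem}\label{lem:step}
Assume \eqref{up}. Let $w$ be admissible on $\overline Q$, let $g\in C^\infty(\overline Q)$ be positive, and let $\epsilon>0$. Then there is an admissible $\tilde w$ on $\overline Q$ such that
\begin{gather*}
\|\tilde w-w\|_\infty+\|D\tilde w-Dw\|_p\le\epsilon,\qquad\|P\tilde w-(Pw-g)\|_1\le\epsilon,\\
\|f(D\tilde w)-f(Dw)\|_1\le\|g\|_1+\epsilon.
\end{gather*}
\end{lem}

\begin{proof}
For $n\in\mathbb N$ put $\tau:=2R/n$, $t_k:=-R+k\tau$ and $v_k:=w-(t-t_k)g$. On $\overline Q\cap\{|t-t_k|\le2\tau\}$, the function $v_k-w$, its spatial derivatives up to order two, and $\partial_tv_k-\partial_tw+g$ are all $O(\tau)$. Hence, for large $n$, the function $v_k$ is admissible there and
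\[
Pv_k=Pw-g+o(1),\qquad f(Dv_k)=f(Dw)+o(1)
\]
uniformly in $k$ and $z$ as $n\to\infty$. Moreover, $v_k-v_{k-1}=\tau g>0$.

For $1\le k\le n-1$ we join $v_{k-1}$ to $v_k$ by Lemma \ref{lem:glue}, translated to the time $t_k$ and with error $n^{-2}$. This takes place in disjoint slabs $S_k$ of total measure $O(1/n)$. Outside the slabs we set $\tilde w:=v_k$ for $t_k\le t\le t_{k+1}$. Then $\tilde w$ is admissible, $\|\tilde w-w\|_\infty=O(\tau)$, and
\begin{gather*}
\sum_k\int_{S_k}|P\tilde w|+|D\tilde w|^p\,dz\le\frac1n,\\
\sum_k\int_{S_k}|f(D\tilde w)|\,dz\le\sum_k\tau\int_{B_R}g(x,t_k)\,dx+\frac1n.
\end{gather*}
The last right-hand side tends to $\|g\|_1$. All claims follow for large $n$.
\end{proof}

From now on we assume that
\begin{equation}\label{super}
\limsup_{|\xi|\to\infty}\frac{f(\xi)}{|\xi|^p}=\infty.
\end{equation}
Choose $\xi_j$ with $|\xi_j|\to\infty$ and $f(\xi_j)/|\xi_j|^p\to\infty$ such that $\xi_j/|\xi_j|$ converges to a unit vector $e$. Then \eqref{up} holds for every half-space $H_a:=\{\xi\cdot e>a\}$ with $a\ge1$. The function
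\[
w_0(x,t):=2e\cdot x+(f(2e)+1)t
\]
satisfies $Pw_0=1$. There are two cases, according to whether $f/|\xi|^p$ is bounded from below in $H_1$.

\begin{lem}\label{lem:case1}
Assume \eqref{super} and $\inf_{H_1}f(\xi)/|\xi|^p=-\infty$. Then $w_0$ is a uniform limit of continuous weak solutions to $Pw=0$ in $Q$.
\end{lem}

\begin{proof}
We take $H=H_1$. Applying Lemma \ref{lem:step} to $-w$, $-H$ and $-f(-\xi)$, we see that it now also holds with $Pw+g$ in place of $Pw-g$. Given an admissible $w$ and $\epsilon>0$, choose positive $g_1,g_2\in C^\infty(\overline Q)$ with
\[
\|Pw-g_1+g_2\|_1\le\epsilon,\qquad\|g_1\|_1+\|g_2\|_1\le\|Pw\|_1+\epsilon.
\]
The two versions of the lemma, applied in succession, give an admissible $\tilde w$ with
\begin{gather*}
\|\tilde w-w\|_\infty+\|D\tilde w-Dw\|_p\le2\epsilon,\qquad\|P\tilde w\|_1\le3\epsilon,\\
\|f(D\tilde w)-f(Dw)\|_1\le\|Pw\|_1+3\epsilon.
\end{gather*}
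We iterate this from $w_0$, using $2^{-n}\epsilon$ at the $n$th step, and call the resulting functions $w_n$. They converge uniformly to a function $w$ with $\|w-w_0\|_\infty\le2\epsilon$, and $Dw_n\to Dw$ in $L^p(Q)$. Since $\sum_n\|Pw_n\|_1<\infty$, the sequence $f(Dw_n)$ converges in $L^1(Q)$, and its limit must be $f(Dw)$. As $Pw_n\to0$ in $L^1(Q)$, the function $w$ is a weak solution.
\end{proof}

In the second case we cannot raise $Pw$ in this way. Instead we work within the class of supersolutions, to which the results of Section 4 now apply.

\begin{lem}\label{lem:case2}
Assume \eqref{super} and $\inf_{H_1}f(\xi)/|\xi|^p>-\infty$, and let $\Xi\Subset Q$. Then $w_0$ is a uniform limit of continuous weak solutions to $Pw=0$ in $\Xi$.
\end{lem}

\begin{proof}
\textbf{(Step 1)} Let $\mathcal M$ be the set of functions $w$ on $\R^{N+1}$ such that $w-w_0$ is bounded and uniformly continuous and
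\begin{equation}\label{mono}
w(x+he,t)\ge w(x,t)+h\quad\text{for all }h\ge0.
\end{equation}
With the uniform distance, $\mathcal M$ is a complete metric space. If $w\in\mathcal M$ has a weak gradient, then $Dw\in\overline{H_1}$ a.e. We may therefore replace $f$ by $f\circ\pi$, where $\pi$ is the nearest point projection onto $\overline{H_1}$. After this change, $f(\xi)\ge-\lambda(1+|\xi|^p)$ on all of $\R^N$ for some $\lambda\ge1$.

By \eqref{mono}, a $C^2$ function that touches $w\in\mathcal M$ from above or below has a non-zero gradient at the contact point. Near such a point the operator $P$ is continuous, so the usual stability arguments for viscosity solutions \cite[Sections 4 and 6]{CIL92} apply. In particular, the set $X$ of viscosity supersolutions in $\mathcal M$ is closed, and hence complete. It contains $w_0$. By Theorem \ref{thm:vw}, $Pw$ is a non-negative measure for each $w\in X$. Fix $\varphi\in C_0^\infty(Q)$ with $0\le\varphi\le1$ and $\varphi=1$ in $\Xi$, and set
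\[
J(w):=(Pw)(\varphi)\ge0.
\]
If $J(w)=0$, then $w$ is a weak solution in $\Xi$. By Lemmas \ref{lem:compact} and \ref{lem:limit},
\begin{equation}\label{Jusc}
\limsup_{j\to\infty}J(w_j)\le e^{2\lambda(\|w\|_{L^\infty(Q)}+1)}J(w)\quad\text{whenever }w_j\to w\text{ in }X.
\end{equation}
In Steps 2 and 3 we show that for any $w\in X$ and $\epsilon>0$ there is $\tilde w\in X$ with
\begin{equation}\label{dense}
\sup|\tilde w-w|\le\epsilon,\qquad J(\tilde w)\le\epsilon.
\end{equation}

\textbf{(Step 2)} We first construct a smooth, Lipschitz continuous $\psi\in\mathcal M$ such that
\begin{equation}\label{obstacle}
\sup|\psi-w|\le\epsilon,\qquad\int(P\psi)_+\varphi\,dz\le\epsilon.
\end{equation}
Let $\psi_1:=(1-\kappa)w^\sigma+\kappa w_0$, where $w^\sigma$ is a standard mollification. For small $\kappa,\sigma>0$ this function is smooth and Lipschitz, $\sup|\psi_1-w|\le\epsilon/2$ and $D\psi_1\cdot e\ge1+\kappa$. We apply Lemma \ref{lem:step} to $\psi_1$, with $H=H_{1+\kappa/2}$ and a constant $g>\max_{\overline Q}|P\psi_1|$. For any $\epsilon'>0$ we get a smooth $\psi_2$ on $\overline Q$ with
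\[
D\psi_2\cdot e>1+\kappa/2,\qquad\|\psi_2-\psi_1\|_\infty\le\epsilon',\qquad\|(P\psi_2)_+\|_1\le\epsilon'.
\]
Take $\zeta\in C_0^\infty(Q)$ with $0\le\zeta\le1$ and $\zeta=1$ near $\spt\varphi$, and set $\psi:=\psi_1+\zeta(\psi_2-\psi_1)$. Then $D\psi\cdot e\ge1+\kappa/2-\epsilon'\|D\zeta\|_\infty$. For small $\epsilon'$ we thus have $\psi\in\mathcal M$ and \eqref{obstacle}.

\textbf{(Step 3)} Let $\mathcal F$ be the family of continuous viscosity supersolutions $v$ in $\R^{N+1}$ with $v\ge\psi$, and let $\tilde w:=\inf_{v\in\mathcal F}v$. Since $w+\epsilon\in\mathcal F$, we have $w-\epsilon\le\psi\le\tilde w\le w+\epsilon$.

The equation is invariant under translations and the addition of constants. So if $\psi(\cdot+h)\le\psi+c$ for some $h\in\R^{N+1}$ and $c\in\R$, then $v(\cdot-h)+c\in\mathcal F$ for all $v\in\mathcal F$, which gives $\tilde w(\cdot+h)\le\tilde w+c$. Hence $\tilde w$ is Lipschitz and satisfies \eqref{mono}. As a continuous infimum of supersolutions, it is a supersolution. Thus $\tilde w\in X$.

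We claim that $\tilde w$ is a viscosity subsolution to $P\tilde w=(P\psi)_+$. Let $\phi$ touch $\tilde w$ strictly from above at $z_0$. If $\tilde w(z_0)=\psi(z_0)$, then $\phi$ also touches $\psi$ from above, and so $P\phi(z_0)\le P\psi(z_0)$. If $\tilde w(z_0)>\psi(z_0)$, then $P\phi(z_0)\le0$. Otherwise we could replace $\tilde w$ by $\min(\tilde w,\phi-c)$ in a small ball around $z_0$, with a small $c>0$. This would give a member of $\mathcal F$ that is smaller than $\tilde w$ at $z_0$. The claim follows.

Since $\tilde w$ is Lipschitz, we may change $f$ outside a large ball so that it becomes bounded, without affecting the claim or $f(D\tilde w)$. Theorem \ref{thm:vw} applied to $-\tilde w$ then shows that $P\tilde w\le(P\psi)_+$ weakly. Now \eqref{dense} follows from \eqref{obstacle}.

\textbf{(Step 4)} Let $O_n$ be the interior of $\{w\in X:J(w)<1/n\}$. Given $w\in X$, the function $\tilde w$ in \eqref{dense} belongs to $O_n$ for all small $\epsilon$, by \eqref{Jusc}. Hence $O_n$ is dense. By Baire's theorem $\bigcap_nO_n$ is dense in $X$, and $J$ vanishes on this set. Since $w_0\in X$, the proof is complete.
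\end{proof}

\begin{thm}\label{thm:counter}
Let $f\in C(\R^N)$ satisfy \eqref{super}. Then in any non-empty bounded open set $\Xi$ there is a bounded continuous weak solution to $\partial_tw-\Delta_pw=f(Dw)$ that is not a viscosity subsolution. Moreover, the conclusion of Theorem \ref{thm:cp} fails in some cylinder.
\end{thm}

\begin{proof}
Take $R$ so large that $\Xi\Subset Q$. Fix $z_0\in\Xi$ and let $\phi:=w_0+|z-z_0|^4$. In a small cylinder $Q'=Q_r(z_0)\Subset\Xi$ we have $D\phi\ne0$ and $P\phi>0$. Choose $c>0$ so that $\phi-w_0\ge4c$ on $\partial Q'$. By Lemma \ref{lem:case1} or Lemma \ref{lem:case2}, there is a continuous weak solution $w$ in $\Xi$ with $|w-w_0|\le c$. Then
\[
w\le\phi-3c\ \text{ on }\partial Q',\qquad w(z_0)\ge\phi(z_0)-c.
\]
Thus $w-\phi$ has a local maximum in $Q'$, at which $P\phi>0$. So $w$ is not a viscosity subsolution. The same inequalities show that comparison fails between $w$ and the smooth supersolution $\phi-3c$.
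\end{proof}

We can now state the complete answer.

\begin{thm}\label{thm:main}
Let $N\ge1$, $1<p<\infty$ and $f\in C(\R^N)$. Consider the equation $\partial_tu-\Delta_pu=f(Du)$ in a non-empty bounded open set $\Xi$. The following are equivalent.
\begin{enumerate}
\item[(i)] There is $C$ such that $f(\xi)\ge-C(1+|\xi|^p)$ for all $\xi$.
\item[(ii)] The viscosity supersolutions are exactly the functions $u_*$, where $u$ is a weak supersolution.
\item[(iii)] Every continuous weak solution is a viscosity supersolution.
\end{enumerate}
The following are also equivalent.
\begin{enumerate}
\item[(i$'$)] There is $C$ such that $|f(\xi)|\le C(1+|\xi|^p)$ for all $\xi$.
\item[(ii$'$)] A continuous function is a weak solution if and only if it is a viscosity solution.
\item[(iii$'$)] The conclusion of Theorem \ref{thm:cp} holds in every cylinder.
\end{enumerate}
\end{thm}

\begin{proof}
Theorem \ref{thm:equiv} shows that (i) implies (ii), and (iii) is a special case of (ii). If (i) fails, then $-f(-\xi)$ satisfies \eqref{super}, and Theorem \ref{thm:counter} shows that (iii) fails.

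Condition (i$'$) gives (ii$'$) by Theorem \ref{thm:equiv} applied to $u$ and $-u$, and it gives (iii$'$) by Theorem \ref{thm:cp}. If (i$'$) fails, then $f(\xi)$ or $-f(-\xi)$ satisfies \eqref{super}. By Theorem \ref{thm:counter}, both (ii$'$) and (iii$'$) then fail.
\end{proof}

\begin{rem}
The implication from viscosity to weak supersolutions can also fail beyond natural growth. Let $f(\xi)=-|\xi|^\beta$ with $\beta>p$, and put $\alpha:=(\beta-p)/(\beta-p+1)$. For a suitable $c>0$, the function $u=-c|x_1|^\alpha$ is a classical solution in $\{x_1\ne0\}$, and no test function touches it from below on $\{x_1=0\}$. So it is a viscosity supersolution. But $|Du|^\beta$ is a multiple of $|x_1|^{-\beta/(\beta-p+1)}$, which is not locally integrable. We do not characterize the functions $f$ for which this one implication holds by itself.
\end{rem}

\end{document}
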